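# Distributional and synthetic timelike sectional curvature bounds for Lipschitz spacetimes

Claude

*Autonomous unpublished manuscript*

**Abstract.** Beran, Kunzinger, Ohanyan and Rott proved that timelike sectional curvature bounds on smooth strongly causal spacetimes are equivalent to timelike triangle comparison. We extend this to metrics whose curvature is only a distribution. For synthetic lower bounds, the equivalence holds for all locally Lipschitz metrics. For synthetic upper bounds, it holds for all $C^1$ metrics, and for Lipschitz metrics in dimension two. For upper bounds and Lipschitz metrics in every higher dimension, one implication holds and the other fails.

## 1. Introduction

A *Lipschitz spacetime* is a smooth manifold $M$ of dimension $n\ge2$ with a time-oriented, locally Lipschitz metric $g$ of signature $(-,+,\dots,+)$. Let $\tau$ be its time separation. A *maximizer* is a future causal curve of positive length that realizes $\tau$. The Riemann tensor is a tensor distribution [GT]. Put
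$$\mathcal R(X,Y)=g(R(Y,X)X,Y),\qquad Q(X,Y)=g(X,X)g(Y,Y)-g(X,Y)^2 .$$
For smooth $g$ the sectional curvature is $\mathcal R/Q$, and $Q<0$ on timelike planes.

Let $\mathbb L^2(K)$ be the two-dimensional model spacetime of curvature $K$, with time separation $\bar\tau$. Put $\varpi_K=\pi/\sqrt{-K}$ if $K<0$ and $\varpi_K=\infty$ otherwise. For $\sigma=\pm1$ consider two conditions.

**$\mathrm D_\sigma(K)$.** For all smooth local vector fields $X,Y$ with $X$ timelike, the distribution $\sigma(\mathcal R-KQ)(X,Y)$ is nonnegative.

**$\mathrm S_\sigma(K)$.** Every point has an open neighbourhood $U$ with the following properties. The function $\tau$ is continuous and less than $\varpi_K$ on $U\times U$. Any $p\ll q$ in $U$ are joined by a maximizer in $U$. For every triangle of maximizers in $U$ with vertices $x\ll y\ll z$, and all $p,q$ on its sides,
$$\sigma\big(\bar\tau(\bar p,\bar q)-\tau(p,q)\big)\ge0,$$
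where $\bar p,\bar q$ are the corresponding points of the comparison triangle in $\mathbb L^2(K)$.

Thus $\mathrm S_+(K)$ and $\mathrm S_-(K)$ are the synthetic lower and upper bounds of Kunzinger–Sämann [KS]. For smooth $g$, $\mathrm D_+(K)$ says that timelike sectional curvatures are $\le K$, and $\mathrm D_-(K)$ that they are $\ge K$.

### Previous results

Building on Harris [H] and Alexander–Bishop [AB], Beran–Kunzinger–Ohanyan–Rott [BKOR] proved $\mathrm D_\pm(K)\Leftrightarrow\mathrm S_\pm(K)$ for **smooth** strongly causal spacetimes. To my knowledge, neither implication was known for general $C^1$ or Lipschitz spacetimes. The closest results in low regularity are these.

- In Riemannian signature, Erös–Kunzinger–Ohanyan–Vardabasso [EKOV] showed that a distributional sectional bound for a $C^1$ metric implies the corresponding Alexandrov bound. For Lipschitz metrics they obtain local Alexandrov bounds without control of the constant.
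- Distributional timelike *Ricci* lower bounds imply synthetic ones for globally hyperbolic $C^1$ spacetimes (Braun–Calisti [BC]). For Lipschitz spacetimes they imply the timelike measure contraction property (Braun–Sálamo Candal [BSC]; see also [MRS]).
- For Riemannian Ricci lower bounds, Mondino–Ryborz [MR] proved an equivalence for continuous metrics with $L^2_{\rm loc}$ Christoffel symbols.

### New results

**Theorem 1.1.** *Let $(M,g)$ be a strongly causal Lipschitz spacetime of dimension $n\geq 2$, and let $K\in\mathbb R$.*

*(a) $\mathrm S_+(K)\Leftrightarrow\mathrm D_+(K)$.*

*(b) $\mathrm S_-(K)\Rightarrow\mathrm D_-(K)$. The converse holds if $g$ is $C^1$ or if $n=2$.*

*(c) For every $n\ge3$ and every $K$, some strongly causal Lipschitz spacetime satisfies $\mathrm D_-(K)$ but not $\mathrm S_-(K)$. For $n\ge4$ it can be chosen to violate $\mathrm S_-(K')$ for every $K'$.*

In particular, the full equivalence of [BKOR] holds for $C^1$ metrics, and $C^1$ cannot be replaced by Lipschitz in that statement.

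**Corollary 1.2.** *If a strongly causal Lipschitz spacetime satisfies $\mathrm S_+(K)$ or $\mathrm S_-(K)$, then its Riemann tensor is a Radon measure.*

**Corollary 1.3.** *Let $(M,g)$ be strongly causal, with $g$ continuous and smooth up to the boundary on both sides of a smooth hypersurface $\Sigma$ of arbitrary causal type. In coordinates with $\Sigma=\{r=0\}$ put $b=\partial_rg|_{0+}-\partial_rg|_{0-}$. Then $\mathrm S_+(K)$ holds if and only if timelike sectional curvatures are $\le K$ off $\Sigma$ and $b$ is negative semidefinite on $T\Sigma$.*

Corollary 1.3 is a Lorentzian counterpart of Kosovskii's gluing theorem [K1].

Section 3 proves $\mathrm S_\sigma\Rightarrow\mathrm D_\sigma$ by expressing $\mathcal R$ as a weak limit of linear combinations of squared time separations among four points. Sections 4 and 5 prove the converses. Section 6 proves (c) and the corollaries.

## 2. Preliminaries

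### 2.1 Curvature in a chart

For constant vectors $v,w$ in a chart,
$$\mathcal R(v,w)=Lg(v,w)+N(v,w),\tag{1}$$
where
$$Lg(v,w)=\partial_v\partial_w g(v,w)-\tfrac12\partial_v^2g(w,w)-\tfrac12\partial_w^2g(v,v),$$
$$N(v,w)=g(\Gamma(v,w),\Gamma(v,w))-g(\Gamma(v,v),\Gamma(w,w)).$$
The operator $L$ has constant coefficients, and $N\in L^\infty_{\rm loc}$. Replacing $v,w$ by linear combinations of them with determinant $d$ multiplies each of $Lg$, $N$, $Q$ by $d^2$.

Let $\rho_\varepsilon\ge0$ be a standard mollifier supported in the $\varepsilon$-ball.

**Lemma 2.1.** *It suffices to check $\mathrm D_\sigma(K)$ in one chart around each point, for constant vectors $v,w$, on the open set where $v$ is timelike.*

*Proof.* Let $P=\sigma(\mathcal R-KQ)$, and let $X,Y$ be smooth with $X$ timelike. For $x$ in a compact set and small $\varepsilon$, the constant vector $X(x)$ is timelike on the closed $\varepsilon$-ball about $x$. Hence $(P*\rho_\varepsilon)_x(X(x),Y(x))\ge0$. Let $\varepsilon\to0$. ∎

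### 2.2 Localization

Write $|\cdot|$ for Euclidean norms, $\eta$ for the Minkowski metric, and
$$\Omega_r=\{2|x^0|+|\vec x|<r\},\qquad \Omega=\Omega_3,\qquad V=\Omega_1 .$$
Both curvature conditions are invariant under $(g,K)\mapsto(\lambda^{-2}g,\lambda^2K)$. After rescaling, we may therefore centre a chart at any given point so that $\partial_0$ is future directed and
$$|g-\eta|+|\partial g|+|K|\le\kappa\quad\text{on }\Omega_5 .$$
Here $\kappa=\kappa(n)>0$ is as small as we need. The letter $C$ denotes constants depending only on $n$. Call a smooth metric $\tilde g$ on $\Omega$ *admissible* if $|\tilde g-\eta|+|\partial\tilde g|\le C\kappa$.

The sets $\Omega_r$ are chronological diamonds of the metric $-4(dx^0)^2+d\vec x^2$, whose cones are wider. So for $g$ and all admissible metrics, $\Omega$ is globally hyperbolic with Cauchy surface $\{x^0=0\}$, and $V$ is causally convex in $\Omega$. Causal curves with endpoints in a given compact subset of $\Omega$ stay in a fixed compact subset. All their lengths are less than $\varpi_K/4$.

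By strong causality, the origin has arbitrarily small neighbourhoods $U\subset V$ that are causally convex in $M$. On such $U$, the time separations and maximizers of $M$ and $\Omega$ agree. We therefore work in the spacetime $\Omega$, and use two published facts.

**(F1)** The function $\tau$ is finite and continuous. It is positive exactly on the pairs $p\ll q$, and these are joined by maximizers. ([CG, Cor. 1.17]; [KS, Thms. 5.12, 3.28, 3.30].)

**(F2)** Every maximizer, parametrized with constant Lorentzian speed, is $C^{1,1}$, is everywhere timelike, and solves the geodesic equation in Filippov's sense. In particular, $|\gamma''|\le C\kappa|\gamma'|^2$ almost everywhere. ([LLS, Thm. 1.1, Prop. 1.2 and §3].)

A causal curve from $p$ to $q$ has Euclidean length at most $3|q-p|$, and (F2) gives $|(\log|\gamma'|)'|\le C\kappa|\gamma'|$. Hence a constant-speed maximizer $\gamma:[0,1]\to\Omega$ from $p$ to $q$ satisfies
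$$|\gamma'|\le C|q-p|,\qquad |\gamma''|+|\gamma'-(q-p)|\le C\kappa|q-p|^2.\tag{2}$$
The same holds for all timelike geodesics of admissible metrics.

**Lemma 2.2.** *Let admissible metrics $g_j$ converge uniformly to $g$, and let $p_j\to p$, $q_j\to q$ with $p\ll q$. Then $\tau_j(p_j,q_j)\to\tau(p,q)$, and $g_j$-maximizers from $p_j$ to $q_j$ subconverge in $C^1$ to a maximizer from $p$ to $q$.*

*Proof.* A maximizer from $p$ to $q$ is $C^1$ and timelike. Adding small affine functions to it gives $g_j$-timelike curves from $p_j$ to $q_j$. So $\liminf\tau_j(p_j,q_j)\ge\tau(p,q)$. By (2), any sequence of $g_j$-maximizers subconverges in $C^1$. The limit is $g$-causal and the lengths converge, which proves the rest. ∎

**Lemma 2.3.** *If a unit-speed maximizer from $p$ to $m$ has final velocity $u$, then*
$$\tau(p,m+\xi)\ge\tau(p,m)-g_m(u,\xi)-o(|\xi|).$$
*If $m$ is an interior point of a unit-speed maximizer from $x$ to $z$, with velocity $u$ there, then $\tau(x,\cdot)$ and $\tau(\cdot,z)$ are differentiable at $m$. Their differentials are $-g_m(u,\cdot)$ and $g_m(u,\cdot)$.*

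*Proof.* Leave the maximizer at proper time $d=|\xi|^{2/3}$ before its end, at the point $m-du+O(d^2)$. Then go straight to $m+\xi$. This segment is timelike and has length $d-g_m(u,\xi)+O(d^2+|\xi|^2/d)$, which proves the inequality. For the second claim, combine the inequality and its time reverse with $\tau(x,\cdot)+\tau(\cdot,z)\le\tau(x,z)$ near $m$. ∎

### 2.3 The model plane

Let $\operatorname{sn}''=K\operatorname{sn}$ with $\operatorname{sn}(0)=0$ and $\operatorname{sn}'(0)=1$. Put $\operatorname{cn}=\operatorname{sn}'$ and $\operatorname{md}(t)=\int_0^t\operatorname{sn}$, so that $\operatorname{cn}=1+K\operatorname{md}$. In any of our spacetimes write
$$f_p(q)=\operatorname{md}\big(\tau(p,q)+\tau(q,p)\big).$$
Let $\alpha,\beta$ be future unit-speed geodesics in $\mathbb L^2(K)$ with $\alpha(0)=\beta(0)$ and hyperbolic angle $\theta$. For $s,t$ of either sign in our size range, the law of cosines reads
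$$f_{\alpha(s)}(\beta(t))=\big[\operatorname{md}(t-s)-\operatorname{sn}(s)\operatorname{sn}(t)(\cosh\theta-1)\big]_+ .\tag{3}$$
The expression in brackets solves $f''-Kf=1$ in each variable.

We also use Sturm comparison. Let $u$ be continuous on $[0,\ell]$, $\ell<\varpi_K$, with $u''-Ku\ge0$ in distributions. Then
$$u(0)=u(\ell)=0\ \Rightarrow\ u\le0,\qquad\quad u(0)=u'(0+)=0\ \Rightarrow\ u\ge0.\tag{4}$$

## 3. Triangle comparison implies the distributional bound

Assume $\mathrm S_\sigma(K)$, and let $U\subset V$ be a causally convex comparison neighbourhood. Fix independent constant vectors $v,w$ and a compact set $A\subset U$ on which $v$ is future timelike. By homogeneity we may shrink $w$ so that $v\pm2w$ are future timelike on $A$. Implicit constants in this section may depend on $A,v,w$.

Define four vectors and four weights:
$$(a_0,a_1,a_2,a_3)=(0,\ -3\sigma v,\ v+w,\ 2v-w),\qquad(\lambda_0,\lambda_1,\lambda_2,\lambda_3)=(-2-\sigma,\ \sigma,\ 1,\ 1).$$
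All differences $a_j-a_i$, $i\ne j$, are timelike on $A$. With determinants taken in the basis $v,w$,
$$\sum\lambda_i=0,\qquad\sum\lambda_ia_i=0,\qquad c_\sigma:=\sum_{i<j}\lambda_i\lambda_j\det(a_i,a_j)^2=9(1+2\sigma).\tag{5}$$
Note that $c_\sigma$ has sign $\sigma$.

For a point $x\in A$ at which $g$ is differentiable, and small $h>0$, put
$$p_i=x+ha_i-\tfrac{h^2}2\Gamma_x(a_i,a_i),\qquad s_{ij}=-h^{-2}\big(\tau(p_i,p_j)+\tau(p_j,p_i)\big)^2,$$
$$\Theta_h(x)=\sum_{i<j}\lambda_i\lambda_js_{ij}.$$
The $p_i$ have the same chronological order as the $a_i$.

Let $g^x$ be the first-order Taylor polynomial of $g$ at $x$. These metrics are admissible and lie in a compact family of smooth metrics. For a large fixed $C_0$ put
$$\omega_h(x)=h^{-1}\sup_{|y-x|\le C_0h}|g_y-g^x_y| .$$
Then $\omega_h$ is uniformly bounded, and $\omega_h\to0$ almost everywhere by Rademacher's theorem.

### 3.1 Smooth metrics

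Let $\hat g$ be smooth, let $o$ be a point, and let $b_i\in T_o$ be bounded vectors with uniformly timelike differences. Define $\hat s_{ij}$ as above from the points $\exp_o(hb_i)$. It extends smoothly to $h=0$, and the classical expansion of the squared distance is
$$\hat s_{ij}=\hat g_o(b_j-b_i,b_j-b_i)-\tfrac{h^2}3\hat{\mathcal R}_o(b_i,b_j)+O(h^3).\tag{6}$$
Since $\sum\lambda_i=0$, the weighted sum of the leading terms is $-\hat g_o(\sum\lambda_ib_i,\sum\lambda_ib_i)$. So if $b_i=a_i+O(\delta)$ with $\delta\le1$, then (5) gives
$$\sum_{i<j}\lambda_i\lambda_j\hat s_{ij}=-\tfrac{c_\sigma}3h^2\hat{\mathcal R}_o(v,w)+O(\delta^2+h^3).\tag{7}$$
It is essential below that the error is quadratic in $\delta$.

### 3.2 Recovering the curvature distribution

The next lemma uses no curvature assumption.

**Lemma 3.1.** *We have*
$$s_{ij}=g_x(a_j-a_i,a_j-a_i)+O(h\omega_h+h^2).\tag{8}$$
*For every smooth $\varphi$ supported in $A$,*
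$$\lim_{h\to0}h^{-2}\int\varphi\,\Theta_h\,dx=-\tfrac{c_\sigma}3\langle\mathcal R(v,w),\varphi\rangle.\tag{9}$$

*Proof.* **Step 1: the affine metric.** Let $s^x_{ij}$ be computed from the same points $p_i$ with the metric $g^x$. For that metric, $p_i=\exp_x(hb_i)$ with $b_i=a_i+O(h^2)$, and its curvature at $x$ is $N_x$ by (1). So (6) and (7) give
$$s^x_{ij}=g_x(a_j-a_i,a_j-a_i)+O(h^2),\qquad\sum_{i<j}\lambda_i\lambda_js^x_{ij}=-\tfrac{c_\sigma}3h^2N_x(v,w)+O(h^3).\tag{10}$$

**Step 2: comparing $g$ with $g^x$.** Order a pair of indices so that $u=a_j-a_i$ is future directed. Put $l(t)=x+h(a_i+tu)$ for $t\in[0,1]$. By (2), the maximizers from $p_i$ to $p_j$ for both metrics have the form $l+h^2z$. Here $z$ lies in a closed ball $\mathcal Z$ of $C^{1,1}([0,1],\mathbb R^n)$ that does not depend on $x$ or $h$.

For $z\in\mathcal Z$ let $G=g_{l+h^2z}(u+hz',u+hz')$, and define $G^x$ in the same way from $g^x$. Both equal $g_x(u,u)+O(h)$, so they are negative and bounded away from zero. With $\operatorname{Var}$ denoting variance on $[0,1]$,
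$$-h^{-2}\,\mathrm{length}_g(l+h^2z)^2=\int_0^1G\,dt+\operatorname{Var}\sqrt{-G}.\tag{11}$$
The number $s_{ij}$ is the minimum of (11) over those $z\in\mathcal Z$ with the correct endpoints. The number $s^x_{ij}$ is the minimum of the analogous expression over the same set.

We have
$$G-G^x=(g-g^x)_{l+h^2z}(u,u)+O(h^2\omega_h)=O(h\omega_h).$$
Together with (10), this proves (8).

The functions $\sqrt{-G}$ and $\sqrt{-G^x}$ oscillate by $O(h)$ and differ by $O(h\omega_h)$. So their variances differ by $O(h^2\omega_h)$. Comparing the two minima gives
$$\Big|s_{ij}-s^x_{ij}-\int_0^1(g-g^x)_{l(t)}(u,u)\,dt\Big|\le h^2\sup_{z\in\mathcal Z}|\mu_h(x,z)|+O(h^2\omega_h),\tag{12}$$
where
$$\mu_h(x,z)=\int_0^1\Big[h^{-2}\big(g_{l(t)+h^2z(t)}-g_{l(t)}\big)-(\partial_{z(t)}g)_x\Big](u,u)\,dt .$$
For fixed $z$, the difference quotient is an average of translates of $\partial_{z(t)}g$. Hence
$$\|\mu_h(\cdot,z)\|_{L^1(A)}=O\Big(\sup_{|y|\le C_0h}\|\partial g(\cdot+y)-\partial g\|_{L^1(A)}\Big)\longrightarrow0 .$$
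Moreover, $\mu_h(x,\cdot)$ is Lipschitz for the sup norm, uniformly in $x$ and $h$, and $\mathcal Z$ is totally bounded in that norm. Using finite nets in $\mathcal Z$, we get $\sup_z|\mu_h(\cdot,z)|\to0$ in $L^1(A)$. So the right side of (12) is $o(h^2)$ in $L^1(A)$.

**Step 3: the linear term.** For a field $m$ of symmetric bilinear forms put
$$\Lambda_hm(x)=\tfrac12\sum_{i,j}\lambda_i\lambda_j\int_0^1m_{x+h((1-t)a_i+ta_j)}(a_j-a_i,a_j-a_i)\,dt .$$
For smooth $m$, expand in $h$. The coefficient of $h^k$ in the integral is a homogeneous polynomial of degree $k+2$ in $(a_i,a_j)$. By (5), monomials of degree at most one in either variable sum to zero.

Thus the terms with $k=0,1$ vanish, and in particular $\Lambda_hg^x=0$. For $k=2$, with $(a,b)=(a_i,a_j)$, the polynomial is
$$\tfrac16(\partial_a^2+\partial_a\partial_b+\partial_b^2)\,m(b-a,b-a).$$
Its part of bidegree $(2,2)$ is $-\frac13Lm(a,b)$. Hence $h^{-2}\Lambda_hm\to-\frac{c_\sigma}3Lm(v,w)$.

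Apply this at $y=0$ to the smooth field $m_y=\int\varphi(x)g_{x+y}\,dx$. We obtain
$$h^{-2}\int\varphi\,\Lambda_hg\,dx\to-\tfrac{c_\sigma}3\langle Lg(v,w),\varphi\rangle .$$
By (10) and (12), $\Theta_h=\Lambda_hg-\frac{c_\sigma}3h^2N(v,w)+o(h^2)$ in $L^1(A)$. Now (1) gives (9). ∎

### 3.3 A four-point inequality

The geometric step in the next proof is a four-point comparison of the kind introduced in [BKR].

**Lemma 3.2.** $\ \Theta_h(x)\le-\frac{c_\sigma}3h^2KQ_x(v,w)+O(h^2\omega_h^2+h^3)$.

*Proof.* Identify $(\Pi,g_x)$, where $\Pi=\operatorname{span}(v,w)$, with a tangent plane $T_o\mathbb L^2(K)$, preserving time orientation. Consider the map
$$\Pi^4\to\mathbb R^5,\qquad(b_i)\mapsto\big(g_x(b_j-b_i,b_j-b_i)\big)_{i<j,\ (i,j)\ne(2,3)} .$$
It is a submersion at $(a_i)$, uniformly in $x\in A$. Indeed, moving $b_1$ changes the entry $01$. For $k=2,3$, moving $b_k$ changes only the entries $0k$ and $1k$. It changes them independently, because $a_k-a_0$ and $a_k-a_1$ form a basis of $\Pi$.

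By (6), (8) and the implicit function theorem, there are $b_i=a_i+O(h\omega_h+h^2)$ such that the model points $\hat p_i=\exp_o(hb_i)$ satisfy $\hat s_{ij}=s_{ij}$ for $\{i,j\}\neq\{2,3\}$. For small $h$, these points have the same chronological order as the $a_i$. Also, $\hat p_2$ and $\hat p_3$ lie on opposite sides of the geodesic through $\hat p_0,\hat p_1$. We claim that
$$\tau(p_2,p_3)\ge\bar\tau(\hat p_2,\hat p_3).\tag{13}$$

*Case $\sigma=-1$.* Here $p_0\ll p_2\ll p_3\ll p_1$. The segments $[a_0,a_1]$ and $[a_2,a_3]$ cross at their midpoints, so $[\hat p_0,\hat p_1]$ and $[\hat p_2,\hat p_3]$ cross at an interior point $\hat m$. Let $m$ be the corresponding point on a maximizer from $p_0$ to $p_1$. Comparison in the triangles $p_0p_2p_1$ and $p_0p_3p_1$ gives
$$\tau(p_2,m)\ge\bar\tau(\hat p_2,\hat m)>0,\qquad\tau(m,p_3)\ge\bar\tau(\hat m,\hat p_3)>0.$$
The reverse triangle inequality yields (13).

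*Case $\sigma=+1$.* Here $p_1\ll p_0\ll p_2\ll p_3$. For $i=1,2,3$, let $\gamma_i$ be a future unit-speed maximizer between $p_0$ and $p_i$, with $\gamma_i(0)=p_0$ and $u_i=\gamma_i'(0)$. Let $\theta_{ij}$ be the hyperbolic angle between $u_i$ and $u_j$. Let $\bar\theta_{ij}$ be the angle at $\bar p_0$ in the comparison triangle of $p_0,p_i,p_j$.

Suppose $tu_j-su_i$ is future timelike. A straight segment shows that, as $\epsilon\downarrow0$,
$$\tau(\gamma_i(\epsilon s),\gamma_j(\epsilon t))^2\ge\epsilon^2(s^2+t^2-2st\cosh\theta_{ij})-o(\epsilon^2).$$
Triangle comparison and (3) then give $st\cosh\theta_{ij}\ge st\cosh\bar\theta_{ij}$. Use $(s,t)=(-1,1)$ for the pairs $12$ and $13$. Use $s=1$ and $t$ large for the pair $23$. With the triangle inequality in hyperbolic space, we obtain
$$\bar\theta_{23}\le\theta_{23}\le\theta_{12}+\theta_{13}\le\bar\theta_{12}+\bar\theta_{13}.$$
The right side is the angle at $\hat p_0$ between $\hat p_2$ and $\hat p_3$. So (3) gives (13).

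Thus $s_{23}\le\hat s_{23}$. Since $\lambda_2\lambda_3=1$, we have $\Theta_h\le\sum_{i<j}\lambda_i\lambda_j\hat s_{ij}$. Apply (7) with $\hat{\mathcal R}=KQ$. ∎

Multiply Lemma 3.2 by $h^{-2}\varphi$ with $\varphi\ge0$, integrate, and let $h\to0$. By (9) and dominated convergence,
$$c_\sigma\langle(\mathcal R-KQ)(v,w),\varphi\rangle\ge0 .$$
By Lemma 2.1, **$\mathrm S_\sigma(K)$ implies $\mathrm D_\sigma(K)$** for both signs.

## 4. The distributional bound implies a differential inequality

In this section assume $\mathrm D_\sigma(K)$. If $\sigma=-1$, assume also that $g$ is $C^1$ or that $n=2$.

**Proposition 4.1.** *For any $x\ll q\ll r\ll z$ in $V$, there is a unit-speed maximizer $\zeta$ from $q$ to $r$ such that both $f=f_x\circ\zeta$ and $f=f_z\circ\zeta$ satisfy*
$$\sigma(f''-Kf-1)\ge0\quad\text{in distributions.}\tag{14}$$

### 4.1 Approximation

Narrowing the cones of a mollified metric is due to Chruściel–Grant [CG]. For Ricci curvature, integral smallness of the mollification error was exploited in [CGHKS] and [BSC]. We need a sectional version that is uniform up to the light cone.

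**Lemma 4.2.** *There are admissible metrics $g_\varepsilon\to g$, converging uniformly on $\Omega$, and smooth functions $0\le e_\varepsilon\le C\kappa$ with $\|e_\varepsilon\|_{L^1(\Omega)}\to0$, such that*
$$\sigma(\mathcal R_\varepsilon-KQ_\varepsilon)(v,w)\ge-e_\varepsilon|v|^2g_\varepsilon(w,w)\tag{15}$$
*whenever $v$ is $g_\varepsilon$-timelike and $g_\varepsilon(v,w)=0$. If $\sigma=-1$, we can arrange that $e_\varepsilon\to0$ uniformly.*

*Proof.* Put $g_\varepsilon=g*\rho_\varepsilon+C\kappa\varepsilon\sum_i(dx^i)^2$. Choose $C$ so that $(g_\varepsilon)_x\ge g_y$ as quadratic forms whenever $|x-y|\le\varepsilon$. A vector that is $g_\varepsilon$-timelike at $x$ is then $g$-timelike on that ball.

Write $P[g]=N-KQ$. Since $L$ has constant coefficients,
$$\mathcal R_\varepsilon-KQ_\varepsilon=(\mathcal R-KQ)*\rho_\varepsilon+E_\varepsilon,\qquad E_\varepsilon=P[g_\varepsilon]-P[g]*\rho_\varepsilon .$$
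The first term has the required sign. The coefficients of $E_\varepsilon$ are $O(\kappa)$ and tend to zero almost everywhere. They tend to zero uniformly if $g$ is $C^1$.

Choose $a$ so that $w'=w-av$ has zero time component. Then $E_\varepsilon(v,w)=E_\varepsilon(v,w')$, and
$$\tfrac12|w'|^2\le g_\varepsilon(w',w')=g_\varepsilon(w,w)+a^2g_\varepsilon(v,v)\le g_\varepsilon(w,w).$$
So (15) holds with $e_\varepsilon=C(|E_\varepsilon|^2+\kappa^2\varepsilon^2)^{1/2}$.

It remains to obtain uniform convergence when $n=2$ and $\sigma=-1$. By (15), the Gauss curvature satisfies $k_\varepsilon\ge K-2e_\varepsilon$. Solve $\Box_{g_\varepsilon}u=-2e_\varepsilon$ on $\Omega$ with zero Cauchy data on $\{x^0=0\}$.

To estimate $u$, let $\xi_\pm(x)$ be the $x^1$-coordinates at which the two null curves through $x$ meet $\{x^0=0\}$. Gronwall's lemma gives $d\xi_\pm=dx^1\mp dx^0+O(\kappa)$. So these are uniformly bi-Lipschitz coordinates, and
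$$g_\varepsilon=\Phi\,d\xi_+d\xi_-,\qquad\Phi=1+O(\kappa),\qquad\partial_{\xi_+}\partial_{\xi_-}u=-\tfrac12\Phi e_\varepsilon .$$
Integrating over characteristic triangles gives $|u|\le C\|e_\varepsilon\|_{L^1}\to0$. Integrating along characteristics gives $|du|\le C\kappa$.

Thus $\exp(2u)g_\varepsilon$ is admissible and converges uniformly to $g$. Its Gauss curvature is
$$\exp(-2u)(k_\varepsilon-\Box u)\ge\exp(-2u)K.$$
So it satisfies (15) with the constant error $C|K|\sup|u|$. Use it in place of $g_\varepsilon$. ∎

In the next two lemmas, all geometric notions refer to the smooth spacetime $(\Omega,g_\varepsilon)$.

### 4.2 A segment inequality when $\sigma=+1$

Let $\mathcal U$ be the set of pairs $p\ll q$ joined by a unique maximizer $\gamma_{pq}:[0,1]\to\Omega$ along which they are not conjugate. By the standard theory of the timelike cut locus [BEE, Ch. 9], [TG], the set $\mathcal U$ is open, and its sections have full measure in $I^+(p)$ and $I^-(q)$. The following argument is that of Cheeger–Colding [CC].

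**Lemma 4.3.** *If $\sigma=+1$, then every Borel function $\psi\ge0$ satisfies*
$$\int_{\mathcal U}\int_0^1\psi(\gamma_{pq}(t))\,dt\,dp\,dq\le C\int_\Omega\psi .$$

*Proof.* By (2) and (15), $\operatorname{Ric}(\gamma_{pq}',\gamma_{pq}')\ge-C\kappa\ge-(n-1)$. Let $j(t)$ be the Jacobian of $\exp_p$ at $t\gamma_{pq}'(0)$. By the Raychaudhuri inequality, $y=t\,j^{1/(n-1)}$ satisfies $y''\le y$. So $y(t)/\sinh t$ is nonincreasing.

For fixed $p$ and $t>0$, the map $q\mapsto\gamma_{pq}(t)$ is injective. Its Jacobian is
$$t^nj(t)/j(1)\ge t(\sinh t/\sinh1)^{n-1}.$$
The volume measure is uniformly comparable to Lebesgue measure. A change of variables therefore bounds the contribution of $t\ge\frac12$. For $t\le\frac12$, fix $q$ and reverse time. ∎

### 4.3 Absence of cut points when $\sigma=-1$

We must exclude cut points in a region independent of $\varepsilon$, including points arbitrarily close to the light cone. The argument is a variant of Klingenberg's nearest-cut-point argument. It minimizes a quantity that blows up at the cone.

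**Lemma 4.4.** *Let $\sigma=-1$ and $p\in V$. The maximizer from $p$ to $q\in I^+(p)\cap V$ is unique and depends smoothly on $q$.*

*Proof.* Along any timelike geodesic $\gamma:[0,1]\to\Omega$, (2) and (15) give $\mathcal R_\varepsilon(\gamma',Y)\le C\kappa\,g_\varepsilon(Y,Y)$ for $Y\perp\gamma'$. Since $C\kappa<\pi^2$, there are no conjugate points. So $\exp_p$ is a local diffeomorphism at every timelike vector in its domain.

Put $T=x^0-x^0(p)$. Consider pairs of distinct future timelike geodesics $\gamma_1,\gamma_2:[0,1]\to\Omega$ from $p$ with a common length $\ell$ and a common endpoint $q$ satisfying $x^0(q)\le\frac12$. Suppose such a pair exists.

We first show that some pair minimizes $T(q)^2/\ell$. All these geodesics lie in the compact subset $\{|\vec x-\vec p|\le2T,\ x^0\le\frac12\}$ of $\Omega$, and their velocities are at most $CT(q)$ by (2). Since $\exp_p$ is injective near $0$, the value $T(q)$ is bounded away from zero. Hence so is $\ell$ along a minimizing sequence. A subsequence converges to two timelike geodesics, which are distinct because $\exp_p$ is locally injective.

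Take a minimizing pair and put $u_i=\gamma_i'(1)$, so that $u_1\ne u_2$. Local inverses of $\exp_p$ define smooth length functions $\ell_1,\ell_2$ near $q$, with $d\ell_i=-g_\varepsilon(u_i,\cdot)/\ell$ at $q$. Thus $\{\ell_1=\ell_2\}$ is a hypersurface with tangent space $(u_1-u_2)^\perp$. Moving in it in the direction $-w$, minimality shows that
$$w\perp u_1-u_2,\quad dT(w)>0\qquad\Longrightarrow\qquad\frac{2\,dT(w)}{T}\le\frac{-g_\varepsilon(u_1,w)}{\ell^2}.\tag{16}$$

If $w\perp u_1,u_2$, then (16) applied to $\pm w$ gives $dT(w)=0$. Hence $\nabla T\in\operatorname{span}(u_1,u_2)$. Choose an orthonormal basis $\mathbf e_0,\mathbf e_1$ of this plane with $\mathbf e_0$ future directed and parallel to $\nabla T$. Both vectors have Euclidean norm at most $2$. Choosing the sign of $\mathbf e_1$ suitably, write
$$u_i=\ell(\cosh\theta_i\,\mathbf e_0+\sinh\theta_i\,\mathbf e_1),\qquad\theta_1\ge0 .$$
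By (2), $|u_1-u_2|\le C\kappa T$ and $dT(u_i)=(1+O(\kappa))T$. Therefore
$$\ell e^{\theta_1}\ge\ell\cosh\theta_1\ge T/4,\qquad|\ell e^{\theta_1}-\ell e^{\theta_2}|=|g_\varepsilon(u_1-u_2,\mathbf e_1-\mathbf e_0)|\le C\kappa T .$$
So $\theta_1-\theta_2=O(\kappa)$. Now take $w=u_1+u_2$ in (16). This gives
$$4+O(\kappa)\le1+\cosh(\theta_1-\theta_2)=2+O(\kappa),$$
a contradiction.

Maximizers are therefore unique. By compactness they depend continuously on $q$, so they are given by local inverses of $\exp_p$. ∎

### 4.4 Proof of Proposition 4.1

Let $(x_\varepsilon,q_\varepsilon,r_\varepsilon,z_\varepsilon)\to(x,q,r,z)$ be points to be chosen below. Let $\zeta_\varepsilon$ be a unit-speed $g_\varepsilon$-maximizer from $q_\varepsilon$ to $r_\varepsilon$. For $p\in\{x_\varepsilon,z_\varepsilon\}$ put $f=f_p\circ\zeta_\varepsilon$, computed with $g_\varepsilon$.

By Lemma 2.2, along a subsequence $\zeta_\varepsilon$ converges to a maximizer $\zeta$, and these functions converge locally uniformly to $f_x\circ\zeta$ and $f_z\circ\zeta$. So it suffices to prove (14) for $f$ up to an error tending to zero in $L^1$. We write the estimates for $p=x_\varepsilon$; the other case is the time reverse.

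The lengths of $\zeta_\varepsilon$ and of the maximizers from $p$ to its points are bounded below. By (2), their Euclidean speeds are bounded. Constants $C'$ may depend on $x,q,r,z$, but not on $\varepsilon$.

Fix $s_0$ and a unit-speed maximizer $\gamma:[0,\ell]\to\Omega$ from $p$ to $\zeta_\varepsilon(s_0)$. Consider a smooth variation of $\gamma$ by curves from $p$ to $\zeta_\varepsilon(s)$, with lengths $\mathcal L(s)$. Let $Y$ be the normal part of its variation field, and write $\|Y\|^2=g_\varepsilon(Y,Y)$. Since $\zeta_\varepsilon$ is a geodesic, the first and second variation formulas give, at $s_0$,
$$\mathcal L'^2-1=\|Y(\ell)\|^2\le C',\qquad\mathcal L''=-I(Y),\qquad I(Y)=\int_0^\ell\big(\|Y'\|^2-\mathcal R_\varepsilon(\gamma',Y)\big)\,dt .$$
Thus $\phi=\operatorname{md}\circ\mathcal L$ touches $f$ from below at $s_0$, and there
$$\phi''-K\phi-1=\operatorname{cn}(\ell)\|Y(\ell)\|^2-\operatorname{sn}(\ell)I(Y).\tag{17}$$

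**Case $\sigma=-1$.** Keep the four points fixed. By Lemma 4.4 we can vary through maximizers, so that $\phi=f$. Put $\nu=C'\sup e_\varepsilon$, which tends to zero. By (15) and the index lemma in constant curvature $K-\nu$,
$$I(Y)\ge\int_0^\ell\big(\|Y'\|^2+(K-\nu)\|Y\|^2\big)\,dt\ge\Big(\frac{\operatorname{cn}\ell}{\operatorname{sn}\ell}-o(1)\Big)\|Y(\ell)\|^2 .$$
So (17) gives $f''-Kf-1\le o(1)$ uniformly.

**Case $\sigma=+1$.** Define a symmetric Borel function $\mathcal E$ on $\Omega^2$ as follows. For $(p,m)\in\mathcal U$ put
$$\mathcal E(p,m)=\int_0^1e_\varepsilon(\gamma_{pm}(t))\,dt.$$
On the null set of other chronologically related pairs put $\mathcal E=\sup e_\varepsilon$. On all remaining pairs put $\mathcal E=0$.

Choose the variation so that $Y(t)$ is $\operatorname{sn}(t)/\operatorname{sn}(\ell)$ times a parallel field. Then (15) gives
$$I(Y)\le\Big(\frac{\operatorname{cn}\ell}{\operatorname{sn}\ell}+C'\mathcal E(p,\zeta_\varepsilon(s_0))\Big)\|Y(\ell)\|^2 .$$
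By (17), at every point $f$ has a lower support function whose second derivative is bounded below, uniformly in the point. So $f$ is semiconvex, and the singular part of $f''$ is nonnegative. At points of twice differentiability, $f''\ge\phi''$. Hence
$$f''-Kf-1\ge-C'\mathcal E(p,\zeta_\varepsilon(\cdot))\quad\text{in distributions.}\tag{18}$$

For $(q',r')\in\mathcal U$ put $\mathcal F(p,q',r')=\int_0^1\mathcal E(p,\gamma_{q'r'}(t))\,dt$. Applying Lemma 4.3 twice,
$$\int_\Omega\int_{\mathcal U}\mathcal F\le C\int_{\Omega^2}\mathcal E\le C\|e_\varepsilon\|_{L^1}.$$
Choose radii $\varrho_\varepsilon\to0$ with $\varrho_\varepsilon^{-3n}\|e_\varepsilon\|_{L^1}\to0$. By Lemma 2.2, the $\varrho_\varepsilon$-balls about $x,q,r,z$ are $g_\varepsilon$-chronologically ordered for small $\varepsilon$. Averaging over them yields points with $(q_\varepsilon,r_\varepsilon)\in\mathcal U$ and
$$\mathcal F(x_\varepsilon,q_\varepsilon,r_\varepsilon)+\mathcal F(z_\varepsilon,q_\varepsilon,r_\varepsilon)\to0 .$$
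For these points, the error in (18) tends to zero in $L^1$ for both choices of $p$. ∎

## 5. From the differential inequality to triangle comparison

Proposition 4.1 concerns only some maximizer between given endpoints, and only chronologically related points. We now deduce comparison for all triangles in $V$.

Let $x\ll y\ll z$ be the vertices of a triangle of maximizers in $V$. Put $a=\tau(x,y)$, $b=\tau(y,z)$ and $c=\tau(x,z)$. We call $[x,z]$ the long side and the other two the short sides.

**Step 1: a point of the long side and the opposite vertex.** Let $\gamma:[0,c]\to V$ be the long side. We show that
$$\sigma\big(\bar\tau(\bar\gamma(t),\bar y)-\tau(\gamma(t),y)\big)\ge0\qquad(0<t<c).\tag{19}$$
The inequality with the arguments exchanged follows by time reversal.

By (3), $f_{\bar y}(\bar\gamma(t))=[\Psi(t)]_+$, where $\Psi''-K\Psi=1$, $\Psi(0)=\operatorname{md}a$ and $\Psi(c)=\operatorname{md}b$. Put
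$$F_0(t)=\operatorname{sn}(c-t)\operatorname{md}(t)+\operatorname{sn}(t)\operatorname{md}(c-t).$$
The addition formula for $\operatorname{sn}$ gives
$$KF_0+\operatorname{sn}(c-t)+\operatorname{sn}t=\operatorname{sn}c,\qquad F_0''-KF_0=-\operatorname{sn}c .$$
It follows that
$$\operatorname{sn}(c)\Psi(t)=\operatorname{sn}(c-t)\operatorname{md}a+\operatorname{sn}(t)\operatorname{md}b-F_0(t),\tag{20}$$
since both sides solve the same boundary value problem.

Suppose $m=\gamma(t)\ll y$. Apply Proposition 4.1 to $x\ll m\ll y\ll z$, obtaining $\zeta$ from $m$ to $y$. Set
$$F(s)=\operatorname{sn}(c-t)f_x(\zeta(s))+\operatorname{sn}(t)f_z(\zeta(s))-F_0(t)-\operatorname{sn}(c)\operatorname{md}(s).$$
Then $F(0)=0$, and $F'(0+)=0$ by Lemma 2.3. By (14) and the first identity for $F_0$, we have $\sigma(F''-KF)\ge0$. So $\sigma F\ge0$ by (4). Evaluating at the endpoint and using (20), we obtain
$$\sigma\big(\Psi(t)-\operatorname{md}\tau(\gamma(t),y)\big)\ge0\qquad\text{whenever }\gamma(t)\ll y.\tag{21}$$
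For these $t$ we have $t<a$, which excludes $\bar y\ll\bar\gamma(t)$. So (21) proves (19) for these $t$.

If $\sigma=+1$, then (19) is trivial for all other $t$. If $\sigma=-1$, the set of $t$ with $\gamma(t)\ll y$ is an interval $[0,t_1)$ with $0<t_1\le a$. Letting $t\uparrow t_1$ in (21) gives $\Psi(t_1)\le0$. Hence $\bar\gamma(t_1)\not\ll\bar y$, and therefore $\bar\gamma(t)\not\ll\bar y$ for all $t\ge t_1$. This proves (19).

**Step 2: a point of a short side and the opposite vertex.** By time symmetry, consider the side $\beta:[0,b]\to V$ from $y$ to $z$, and fix $0<t<b$. We must show that
$$\sigma\big(f_{\bar x}(\bar\beta(t))-f_x(\beta(t))\big)\ge0.$$
By (3) and (4), it suffices to find a maximizer from $y$ to $z$ *through $\beta(t)$* along which $f_x$ satisfies (14). We may apply Proposition 4.1 with any point of $I^+(z)\cap V$ as the fourth point.

If $\sigma=+1$, replace $\beta|_{[0,t]}$ and $\beta|_{[t,b]}$ by maximizers from Proposition 4.1. Their concatenation is a maximizer, so it is $C^1$ by (F2). Along it, $f=f_x$ satisfies (14) on both subintervals. Lemma 2.3 gives $f(t+s)\ge f(t)+ks-o(|s|)$ for some $k$. Thus $f'(t-)\le k\le f'(t+)$, and (14) holds on the whole interval.

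If $\sigma=-1$, maximizers in $V$ are unique, so Proposition 4.1 applies to $\beta$ itself. To prove uniqueness, let $\alpha_1,\alpha_2$ be unit-speed maximizers with the same endpoints, and let $m=\alpha_2(d)$ be an interior point. Apply Step 1 to the degenerate triangle with long side $\alpha_1$ and middle vertex $m$. It gives $\tau(\alpha_1(s),m)\ge d-s$ for $s<d$. So $\alpha_1|_{[0,s]}$ extends to a maximizer of length $d$ ending at $m$. By (2), $|\alpha_1(s)-m|\le C(d-s)/d$. Letting $s\uparrow d$ gives $\alpha_1(d)=\alpha_2(d)$.

**Step 3: two arbitrary points.** This reduction is standard; see [BKR, §3]. Let $p\in[o,o']$ and $q\in[o,o'']$ be interior points of different sides, named so that $[o,o']$ is a short side. Then $o,p,o''$ form a new timelike triangle, two of whose sides lie in the old one.

Let $\theta$ and $\theta'$ be the comparison angles at $o$ of the old and new triangles. Let $s,t,t''$ be the signed proper times of $p,q,o''$ measured from $o$. The numbers $t$ and $t''$ have the same sign. Step 2 for $p$ and $o''$, together with (3), gives
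$$\sigma\operatorname{sn}(s)\operatorname{sn}(t'')(\cosh\theta'-\cosh\theta)\ge0 .$$
The same inequality then holds with $t$ in place of $t''$. Let $\bar p',\bar q'$ be the points corresponding to $p,q$ in the new comparison triangle. By (3), and then by Steps 1 and 2 in the new triangle,
$$\sigma f_{\bar p}(\bar q)\ge\sigma f_{\bar p'}(\bar q')\ge\sigma f_p(q).$$
In all three configurations, the only possible chronological order of the two points is determined by the sign of $t-s$. So this is the required comparison.

Hence $\mathrm S_\sigma(K)$ holds. Together with Section 3, this proves Theorem 1.1(a) and (b). ∎

## 6. The corollaries and the counterexample

**Proof of Corollary 1.2.** By Section 3, $\sigma(\mathcal R-KQ)(v,w)$ is locally a nonnegative distribution, hence a measure, for all constant $(v,w)$ in a nonempty open set. It is polynomial in $(v,w)$, so all its coefficients are measures. Polarization recovers the Riemann tensor from $\mathcal R$. ∎

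**Proof of Corollary 1.3.** The singular part of $\partial_v\partial_wg$ is $dr(v)\,dr(w)\,b\,\delta(r)$. So (1) gives
$$\mathcal R(v,w)=\mathcal R^{\rm reg}(v,w)-\tfrac12b(u,u)\,\delta(r),\qquad u=dr(v)w-dr(w)v\in T\Sigma,\tag{22}$$
where $\mathcal R^{\rm reg}$ is the classical curvature off $\Sigma$. Every $u\in T\Sigma$ occurs: take $v$ timelike and transverse to $\Sigma$, and $w=u/dr(v)$.

The two terms in (22) are mutually singular. Thus $\mathrm D_\sigma(K)$ holds exactly when it holds off $\Sigma$ and $\sigma b\le0$ on $T\Sigma$. Apply Theorem 1.1(a). ∎

**Proof of Theorem 1.1(c).** We adapt the obstruction that appears in Kosovskii's Riemannian gluing theorem for upper bounds [K2].

In an $n$-dimensional spacetime of constant curvature $K$, choose a small timelike hypersurface $\Sigma$ whose second fundamental form $B$ is a positive definite bilinear form. A suitable quadratic graph in normal coordinates will do. In Gaussian coordinates the metric is $dr^2+\mathsf h_r$, with $\partial_r\mathsf h_r|_{r=0}=2B$. Put
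$$M=\Sigma\times(-r_0,r_0),\qquad g=dr^2+\mathsf h_{|r|}.$$
Shrink $\Sigma$ and $r_0$ so that $\mathsf h_r\ge\mathsf h_0$ for $0\le r<r_0$, and so that $g$ is close to $\eta$ in a single chart. Then $(M,g)$ is a strongly causal Lipschitz spacetime. It has constant curvature $K$ off $\Sigma$, and $b=4B>0$ on $T\Sigma$. By (22), it satisfies $\mathrm D_-(K)$.

Since $g\ge\mathsf h_0$, the projection $M\to\Sigma$ maps causal curves to causal curves and does not decrease length. So the time separation of $(\Sigma,\mathsf h_0)$ is the restriction of that of $M$, and triangles of maximizers in $\Sigma$ are triangles of maximizers in $M$.

Suppose $M$ satisfies $\mathrm S_-(K')$. Then so does the smooth spacetime $\Sigma$, which therefore satisfies $\mathrm D_-(K')$ by Section 3. By the Gauss equation,
$$KQ(v,w)+B(v,v)B(w,w)-B(v,w)^2\le K'Q(v,w)\tag{23}$$
for every timelike plane $\operatorname{span}(v,w)\subset T\Sigma$.

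Such planes exist because $n\ge3$, and $B(v,v)B(w,w)-B(v,w)^2>0$ for all independent $v,w$. So (23) is false for $K'=K$.

If $n\ge4$, then $T\Sigma$ contains a degenerate plane that is a limit of timelike planes. On it $Q=0$, so passing to the limit in (23) gives a contradiction for every $K'$. ∎

## References

[AB] S. B. Alexander, R. L. Bishop, *Lorentz and semi-Riemannian spaces with Alexandrov curvature bounds*, Comm. Anal. Geom. 16 (2008).

[BC] M. Braun, M. Calisti, *Timelike Ricci bounds for low regularity spacetimes by optimal transport*, arXiv:2209.03802.

[BEE] J. K. Beem, P. E. Ehrlich, K. L. Easley, *Global Lorentzian Geometry*, 2nd ed., Marcel Dekker, 1996.

[BKOR] T. Beran, M. Kunzinger, A. Ohanyan, F. Rott, *The equivalence of smooth and synthetic notions of timelike sectional curvature bounds*, arXiv:2403.18077.

[BKR] T. Beran, M. Kunzinger, F. Rott, *On curvature bounds in Lorentzian length spaces*, arXiv:2309.12062.

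[BSC] M. Braun, M. Sálamo Candal, *Comparison theory for Lipschitz spacetimes*, arXiv:2603.24195.

[CC] J. Cheeger, T. H. Colding, *Lower bounds on Ricci curvature and the almost rigidity of warped products*, Ann. of Math. 144 (1996).

[CG] P. T. Chruściel, J. D. E. Grant, *On Lorentzian causality with continuous metrics*, Class. Quantum Grav. 29 (2012).

[CGHKS] M. Calisti, M. Graf, E. Hafemann, M. Kunzinger, R. Steinbauer, *Hawking's singularity theorem for Lipschitz Lorentzian metrics* (2025).

[EKOV] D. Erös, M. Kunzinger, A. Ohanyan, A. Vardabasso, *Distributional sectional curvature bounds for Riemannian metrics of low regularity*, arXiv:2503.17337.

[GT] R. Geroch, J. Traschen, *Strings and other distributional sources in general relativity*, Phys. Rev. D 36 (1987).

[H] S. G. Harris, *A triangle comparison theorem for Lorentz manifolds*, Indiana Univ. Math. J. 31 (1982).

[K1] N. N. Kosovskii, *Gluing of Riemannian manifolds of curvature $\ge\kappa$*, St. Petersburg Math. J. 14 (2003), 467–478.

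[K2] N. N. Kosovskii, *Gluing of Riemannian manifolds of curvature at most $\kappa$*, St. Petersburg Math. J. 14 (2003), 765–773.

[KS] M. Kunzinger, C. Sämann, *Lorentzian length spaces*, Ann. Global Anal. Geom. 54 (2018); arXiv:1711.08990.

[LLS] C. Lange, A. Lytchak, C. Sämann, *Lorentz meets Lipschitz*, Adv. Theor. Math. Phys. 25 (2021); arXiv:2009.08834.

[MR] A. Mondino, V. Ryborz, *On the equivalence of distributional and synthetic Ricci curvature lower bounds*, arXiv:2402.06486.

[MRS] A. Mondino, V. Ryborz, C. Sämann, *Stability of synthetic timelike Ricci bounds under $C^0$-limits and applications to impulsive gravitational waves*, arXiv:2605.03172.

[TG] J.-H. Treude, J. D. E. Grant, *Volume comparison for hypersurfaces in Lorentzian manifolds and singularity theorems*, Ann. Global Anal. Geom. 43 (2013).
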